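\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\join}{\textsc{Join}}
\newcommand{\splt}{\textsc{Split}}
\newcommand{\search}{\textsc{Search}}
\newcommand{\single}{\textsc{Singleton}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1 }}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lower Bounds for Ordered Sets Using Join}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Libraries for ordered sets are often built on two operations: \join{}, which concatenates two sets, and \splt{}, which cuts a set at a key. On balanced binary trees both take $O(\log n)$ work, and Blelloch, Ferizovic and Sun showed that they yield work-optimal parallel algorithms for union, intersection and difference. A search in such a tree, however, follows $\Theta(\log n)$ dependent pointers and can miss the cache on each one. B-trees reduce the misses to $O(\log_B n)$ at the price of more work per \join{}. For sets that change only by insertions and deletions there is no such price, since cache-oblivious B-trees are optimal in both measures.

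In this paper we prove that with \join{} and \splt{} the price is unavoidable. Every data structure that does $O(\log n)$ amortized work per operation on sets of size at most $n$ incurs $\Omega(\log n)$ cache misses per search, even when a block is much larger than a set. A search also takes $\Omega(\log n)$ parallel steps, even when each step reads that many arbitrary cells. The hard instance has $n^{O(\log\log n)}$ keys in all. More generally, for polylogarithmic work $u\ge\log n$, the optimal number of misses, and of steps, is $\Theta(\log n/\log(2+u/\log n))$. The lower bounds hold in the cell-probe model and allow randomization and amortization.

It follows that no cache-oblivious B-tree supports \join{} and \splt{}. The best factor within which one structure can match B-trees for all block sizes is $\Theta(\log n/\log\log n)$. If costs may depend on the total number $N$ of keys, the factor is still $\Omega(\sqrt{\log N/\log\log N})$.
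\end{abstract}

\section{Introduction}

An ordered set stores keys from a total order and finds the successor of any key. Much of the versatility of the type comes from two operations. \join{} concatenates two sets whose key ranges do not overlap, and \splt{} cuts a set at a key. Adams~\cite{Adams} built union, intersection and difference from them. Blelloch, Ferizovic and Sun~\cite{BFS} proved that his algorithms are work optimal and have polylogarithmic span on four kinds of balanced binary trees.

The experiments in~\cite{BFS} point to a cost that work bounds do not measure. The four kinds of tree run at nearly the same speed, which the authors attribute to cache misses, and on uniformly distributed keys a B-tree~\cite{EKS} is faster. Later libraries have moved to blocked trees~\cite{PaC,PaB}. But blocking is not free. With blocks of $B$ cells, a B-tree answers a search with $O(\log_B n)$ block transfers. In exchange, a \splt{} or \join{} may move $\Theta(B)$ cells on every level, and the tree has to be tuned to $B$.

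For insertions and deletions both drawbacks were removed long ago. A cache-oblivious B-tree~\cite{BDF} does $O(\log n)$ amortized work and makes $O(\log_B n)$ amortized transfers, for all $B$ at once. Reading a block is a special case of reading $p$ cells in parallel, so it can also be searched in $O(\log_p n)$ steps by $p$ processors. One would like a representation with these bounds that also supports \join{} and \splt{}.

We show that none exists. Among data structures with logarithmic work, plain binary trees are already optimal up to a constant factor, both in cache misses and in parallel search time (Table~\ref{tab:results}). We determine the exact trade-off for all polylogarithmic work bounds, and B-trees of the appropriate degree attain it. The only assumption on the data structure is that it lives in a memory of words. It need not be a tree, and it may hash, copy or encode its keys in any way.

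\begin{table}[t]
\centering
\begin{tabular}{l|l|c|c|c}
\hline
 & \textbf{Updates} & \textbf{Work} & \textbf{Transfers} & \textbf{Steps, width $p$}\\
\hline
Cache-oblivious B-trees & insert, delete & $O(\log n)$ & $O(\log_B n)$ & $O(\log_p n)$\\
B-trees of degree $B$ (with $p=B$) & \join, \splt & $O(B\log_B n)$ & $O(\log_B n)$ & $O(\log_p n)$\\
Balanced binary trees & \join, \splt & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\
\hline
Any structure (Corollary~\ref{cor:optimal}) & \join, \splt & $O(\log n)$ & $\Omega(\log n)$ & $\Omega(\log n)$\\
\hline
\end{tabular}
\caption{Work per operation, and the cost of a search, on sets of size at most $n$. The lower bounds hold even when $B$ and $p$ exceed every polynomial in $n$.}
\label{tab:results}
\end{table}

The tight trade-off (Theorem~\ref{thm:tradeoff}) concerns structures whose work depends on the size $n$ of the sets operated on, as it does for all the trees above. Its hard instance has quasi-polynomially many sets. A second result (Theorem~\ref{thm:total}) lets costs depend on the total number $N$ of keys. It is not tight, but it still rules out cache-oblivious structures by a factor of $\Omega(\sqrt{\log N/\log\log N})$.

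Cell-probe lower bounds usually divide the past into epochs and show that a query must read something written in each of them. That is not enough here, because a single block can hold cells from every epoch. We show that the query must consult the epochs \emph{one after another}. We regard each epoch as a player and assign it a short message. Given all the messages, the inputs of the players are independent and each player can replay its own epoch. A search then becomes a communication protocol in which one block costs one step. On our hard sequence the answer is a composition of permutations, one per player. A pointer-chasing argument shows that each step gets past at most one player whose permutation is still unpredictable.

\paragraph{Related Work}
Upper bounds for \join{} have been improved in several directions. Kaplan and Tarjan~\cite{KT} gave purely functional lists with a doubly logarithmic \join{}. Brodal, Makris and Tsichlas~\cite{BMT} made it constant when \splt{} is not needed. Akhremtsev and Sanders~\cite{AS} gave parallel bulk operations on $(a,b)$-trees, and Blelloch, Fineman, Gu and Sun~\cite{BFGS} reduced the span of the set operations to $O(\log n)$.

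The cache-oblivious model is due to Frigo et al.~\cite{FLPR}. Obliviousness is known to cost a constant factor for static searching~\cite{BBF}, to be harmful for permuting and for sorting without a tall cache~\cite{BF}, and to require extra space for range reporting~\cite{AHZ}. Those results restrict how keys may be handled. To our knowledge no super-constant gap was known for a dynamic search problem in the cell-probe model. Brody and Larsen~\cite{BL} proved lower bounds for dynamic structures whose queries are non-adaptive, which is the case of one parallel step.

The closest earlier result is that of P\u{a}tra\c{s}cu and Demaine~\cite{PD}. They proved an $\Omega(\log n)$ bound on the number of probes for cutting and linking paths, with a trade-off of the same shape as ours. When a block is treated as one cell their bound drops to $\Omega(\log_B n)$, as it must in view of B-trees. Our hard sequence is adapted from their grid of permutations, and we use their way of charging probes to a tree over time. Epochs go back to Fredman and Saks~\cite{FS}. P\u{a}tra\c{s}cu and Tarni\c{t}\u{a}~\cite{PTa} observed that later epochs know about an earlier one only through the cells they read. Bloom-type filters~\cite{Bloom,Carter} were used to simulate a data structure by a two-party nondeterministic protocol by P\u{a}tra\c{s}cu and Thorup~\cite{PTh}; see also Yu~\cite{Yu}. Our pointer-chasing lemma follows the pattern of Nisan and Wigderson~\cite{NW}. What we add is a decomposition of all epochs at once, and its use to bound adaptivity instead of the number of probes.

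\section{Preliminaries}
\label{sec:prelim}

A data structure maintains a collection of named sets of integer keys, all initially empty, under the following operations.
\begin{itemize}
\item $\single(S,x)$ turns the empty set $S$ into $\{x\}$.
\item $\splt(S,x,S')$ moves the keys of $S$ that are at least $x$ into the empty set $S'$.
\item $\join(S,S')$ moves all keys of $S'$ into $S$. They must exceed all keys of $S$.
\item $\search(S,x)$ returns the smallest key of $S$ that is at least $x$.
\end{itemize}
Our \join{} has no middle key; it is called \textsc{Join2} in~\cite{BFS}. A structure that refers to sets by pointers can keep them in an array indexed by name, at $O(1)$ extra cost per operation. Operations may destroy their inputs, so the lower bounds also cover persistent structures. We write $n$ for a bound on the size of one set and $N$ for a bound on the total number of keys. Logarithms are base 2.

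\para{Work.} We use the cell-probe model. Memory consists of cells of $w\ge2$ bits with $w$-bit addresses. Except in Theorem~\ref{thm:main}, we take $w=\Theta(\log N)$. An operation reads and writes (\emph{probes}) cells adaptively, and no state is kept outside the memory. Its \emph{work} is the number of probes, and all other computation is free. Operations may use random bits but must answer correctly, and searches may write. A cost is \emph{amortized} $t$ if every sequence of $q$ operations has expected total cost at most $tq$.

\para{Transfers.} A \emph{$B$-block} is an aligned group of $B$ consecutive cells. A cache of $M\ge B$ cells holds $M/B$ such blocks, and a probe to a block outside the cache causes a \emph{transfer}. The replacement policy is arbitrary and may know the future. The data structure may know $B$ and $M$.

\para{Steps.} A \emph{parallel search of width $p$} is a read-only procedure for \search{}. In each \emph{step} it names up to $p$ arbitrary cells and receives their contents. We do not charge for its work.

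\begin{table}[t]
\centering
\begin{tabular}{c|l}
\hline
\textbf{Notation} & \textbf{Description}\\
\hline
$n$, $N$ & Bounds on the size of one set and on the total size\\
$w$ & Bits per cell\\
$B$, $M$, $p$ & Block size, cache size, and width of a parallel search\\
$L$ & Number of sets in the hard sequence; $[L]=\{0,\dots,L-1\}$\\
$m=\beta^k$ & Size of each of these sets, and number of rounds\\
$\phi_b$ & Footprint for block size $b$ (Definition~\ref{def:footprint})\\
$H(\cdot)$, $I(\cdot\,;\cdot)$ & Entropy and mutual information, in bits\\
\hline
\end{tabular}
\caption{Notation used throughout.}
\end{table}

The matching upper bounds are classical. The usual algorithms on $(f,2f)$-trees visit $O(\log_f n)$ nodes per operation~\cite{Mehlhorn,AS}. Storing each node contiguously gives the following.

\begin{lemma}
\label{lem:btree}
For $2\le f\le n$, $(f,2f)$-trees support all four operations with $O(f\log_f n)$ work and $O((1+f/B)\log_f n)$ transfers. They can be searched in $O(\log_f n)$ steps of width $f$.
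\end{lemma}

\section{A Hard Sequence of JOINs and SPLITs}
\label{sec:hard}

The random sequence $\HH(L,\beta,k)$ has integer parameters $L$, $\beta\ge2$ and $k\ge1$. Let $m=\beta^k$. The keys are pairs $(c,y)$ of a \emph{column} $c\in[m]$ and a \emph{row} $y\in[L]$, encoded as $cL+y$. First the sets $S_a=\{(c,a):c\in[m]\}$, for $a\in[L]$, are built from singletons. We call the memory at this point the \emph{initial memory}. Then the $m$ \emph{rounds} of Figure~\ref{fig:hard} are run. Write the number of a round in base $\beta$ and reverse its digits:
\[
\tau=\sum_{j=1}^k\tau_j\beta^{j-1},\qquad \rev(\tau)=\sum_{j=1}^k\tau_j\beta^{k-j}.
\]
Round $\tau$ cuts every set at column $\rev(\tau)$ and reattaches the right halves at random. Each set keeps exactly one key in each column. The whole sequence has at most $5mL$ operations.

\begin{figure}[t]
\hrule\smallskip
\begin{tabbing}
\quad\=\quad\=\kill
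\textbf{for} $\tau=0,\dots,m-1$:\\
\>draw a uniformly random permutation $\sigma_\tau$ of $[L]$\\
\>\textbf{for} $a\in[L]$: $\splt(S_a,(\rev(\tau),0),S'_a)$\\
\>\textbf{for} $a\in[L]$: $\join(S_a,S'_{\sigma_\tau(a)})$\\
\>\textbf{repeat} $L$ times:\\
\>\>draw $a\in[L]$ and $c\in[m]$ uniformly, and call $\search(S_a,(c,0))$
\end{tabbing}
\hrule
\caption{The rounds of $\HH(L,\beta,k)$. All random choices are independent.}
\label{fig:hard}
\end{figure}

\para{Epochs.} Consider one search in round $\tau$. For $1\le j\le k$, \emph{epoch $j$} consists of the rounds that agree with $\tau$ in the digits above $j$ and have a smaller $j$-th digit. These are $\tau_j\beta^{j-1}$ consecutive rounds. \emph{Epoch $0$} is the part of round $\tau$ before the search. The epochs partition everything between the initial memory and the search. Epoch $k$ is the oldest and epoch $0$ is the newest.

Let $X_j$ be the tuple of permutations drawn in epoch $j$. For a column $c$, let $F_j^c$ be the permutation that applies, from the latest round to the earliest, those $\sigma_{\tau'}$ of epoch $j$ that have $\rev(\tau')\le c$. It depends only on $X_j$ and $c$.

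\begin{lemma}
\label{lem:answer}
$\search(S_a,(c,0))$ returns the key in column $c$ and row $F_k^c\circ\dots\circ F_1^c\circ F_0^c(a)$.
\end{lemma}
\begin{proof}
Consider the key that $S_a$ holds in column $c$ after round $\tau'$. Before that round it was in $S_{\sigma_{\tau'}(a)}$ if $\rev(\tau')\le c$, and in $S_a$ otherwise. Trace it back to the initial sets.
\end{proof}

For a round $\tau'$ of epoch $j\ge1$, let $F_{j,\tau'}=F_j^{\rev(\tau')}$, and let $J_{\tau'}$ be the interval of $\beta^{k-j}$ columns that starts at $\rev(\tau')$.

\begin{lemma}
\label{lem:uniform}
Fix $j\ge1$ and let $\tau'$ range over epoch $j$. The intervals $J_{\tau'}$ are disjoint subsets of $[m]$, and $F_j^c=F_{j,\tau'}$ for all $c\in J_{\tau'}$. The permutations $F_{j,\tau'}$ are independent and uniformly distributed.
\end{lemma}
\begin{proof}
The $\beta^j$ rounds that agree with $\tau$ above digit $j$ cut at the columns $d+i\beta^{k-j}$, for $i\in[\beta^j]$ and some $d<\beta^{k-j}$. The last of these columns belongs to a round whose $j$-th digit is $\beta-1$, and that round is not in epoch $j$. This gives the first claim.

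Now order the rounds of epoch $j$ by the column at which they cut. Then $F_{j,\tau'}=A\circ\sigma_{\tau'}\circ A'$, where $A$ and $A'$ are determined by the permutations of the preceding rounds in this order. So $F_{j,\tau'}$ is uniform given those permutations, and they determine the preceding $F$'s.
\end{proof}

\begin{definition}
\label{def:footprint}
The \emph{footprint} $\phi_b$ of a data structure on $\HH(L,\beta,k)$ is $1/L$ times the expected number of distinct $b$-blocks probed in a uniformly random round.
\end{definition}

Amortized work $u$ implies $\phi_1\le5u$. Likewise, suppose the structure makes $t$ amortized transfers with block size $b$ and a cache of at most $L$ cells. Then $\phi_b\le5t+1$, since all but $L$ of the blocks probed in a round are transferred during that round.

\section{Bounds on Transfers and Steps}
\label{sec:bounds}

All our lower bounds are instances of one statement.

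\begin{theorem}[Main Theorem]
\label{thm:main}
There are constants $\varepsilon>0$ and $L_0$ for which the following holds. Let $L\ge L_0$, $\beta\ge2$ and $1\le k\le\log L$. Suppose a data structure has footprints $\phi_1\le u$ and $\phi_b\le v$ on $\HH(L,\beta,k)$, where $b,u,v\ge1$, and
\begin{align}
v\log(kuw)&\le\varepsilon\log L, \label{eq:c1}\\
bvw&\le\varepsilon\beta k\log L. \label{eq:c2}
\end{align}
Then for a uniformly random search of the sequence:
\begin{enumerate}
\item[(a)] for all $B\le M\le L^{1/6}/w$, the expected number of transfers is at least $k/16-2$;
\item[(b)] every parallel search of width $p\le L^{1/6}/w$, run in its place, takes at least $k/8-1$ steps in expectation.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Part (b) remains valid if the data structure skips the searches of the sequence, so that only updates count toward its footprints.

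\para{Work in terms of the set size.} Taking $b=1$ gives the trade-off between work and search cost.

\begin{theorem}
\label{thm:tradeoff}
Let $\log n\le u\le\log^{O(1)}n$. Suppose a data structure does amortized work $u$ on sets of size at most $n$, however many sets there are. Then there is a random sequence of $O(N)$ operations on $N=2^{\Theta(u\log u)}$ keys, with all sets of size at most $n$, whose $N$ searches make
\[
\Omega\left(\frac{\log n}{\log(2+u/\log n)}\right)
\]
transfers on average, for all $B\le M\le N^{1/8}$. The same bound holds for the number of steps of any parallel search of width $p\le N^{1/8}$.
\end{theorem}
\begin{proof}
For constants $C_1,C_2$, take
\[
\log L=\lceil C_1u\log u\rceil,\qquad \beta=\lceil C_2(2+u/\log n)^2\rceil,\qquad k=\lfloor\log n/\log\beta\rfloor .
\]
The sets have size $\beta^k\le n$, and $N=\beta^kL=L^{1+o(1)}$. Hence $w\le C_0\log L$ for a constant $C_0$, and $N^{1/8}\le L^{1/6}/w$ for large $n$. Apply Theorem~\ref{thm:main} with $b=1$ and with $5u$ as the bound on both footprints.

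We have $k\le u$ and $w=O(u\log u)$, so $5kuw\le u^4$ for large $n$. Thus (\ref{eq:c1}) holds with $C_1=20/\varepsilon$. Next,
\[
\beta k\ge\frac{\beta\log n}{2\log\beta}\ge\frac{\sqrt\beta\,\log n}{4}\ge\frac{\sqrt{C_2}\,u}{4},
\]
so (\ref{eq:c2}) holds once $\sqrt{C_2}\ge20C_0/\varepsilon$. Finally, $k$ has the stated order and tends to infinity.
\end{proof}

The bound is tight. Lemma~\ref{lem:btree} with $f=\lceil2+u/\log n\rceil$ attains it with $O(u)$ work whenever $B,p\ge f$. Note also that $N^{1/8}$ exceeds every polynomial in $n$. The most important case is $u=O(\log n)$.

\begin{corollary}
\label{cor:optimal}
Every data structure with $O(\log n)$ amortized work needs $\Omega(\log n)$ transfers and $\Omega(\log n)$ parallel steps per search. This holds on $N=n^{\Theta(\log\log n)}$ keys, for all $B\le M\le N^{1/8}$ and $p\le N^{1/8}$.
\end{corollary}

\para{Work in terms of the total size.} When costs may depend on $N$, we use a larger $b$.

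\begin{theorem}
\label{thm:total}
For every constant $C$ there is a $\gamma>0$ such that the following holds for all large $N$. Suppose a data structure does amortized work at most $\log^CN$ on at most $N$ keys, and let $1\le b\le N^\gamma$. Then at least one of the following is true.
\begin{enumerate}
\item[(i)] With block size $b$ and any cache of at most $\sqrt N$ cells, its amortized number of transfers exceeds $\gamma\log N/\log\log N$.
\item[(ii)] For all $B\le M\le N^{1/13}$, its amortized number of transfers is $\Omega(\log N/\log(b\log N))$. The same bound holds for the steps of any parallel search of width $p\le N^{1/13}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (i) fails. Take $L=\lfloor\sqrt N\rfloor$, $\beta=b\lceil\log N\rceil$ and $k=\lfloor\log L/\log\beta\rfloor$, so there are at most $N$ keys. For small $\gamma$ we have $k\ge64$. Apply Theorem~\ref{thm:main} with $u=5\log^CN$ and $v=5\gamma\log N/\log\log N+1$. Since $\log(kuw)\le(C+3)\log\log N$, condition (\ref{eq:c1}) holds for small $\gamma$. Since $v=o(\log N)$ and $w=O(\log L)$, condition (\ref{eq:c2}) holds for large $N$. Also $N^{1/13}\le L^{1/6}/w$. Searches are at least a fifth of all operations, so (ii) follows.
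\end{proof}

\para{Cache-oblivious structures.} Call a data structure \emph{$\rho$-competitive} if for every $B$, with a cache of $B^2$ cells, it makes at most $\rho(1+\log_{B+1}n)$ amortized transfers. Call it \emph{weakly $\rho$-competitive} if this holds with $N$ in place of $n$. For insertions, deletions and searches, cache-oblivious B-trees are $O(1)$-competitive.

\begin{corollary}
\label{cor:oblivious}
For ordered sets with \join{} and \splt{}, the smallest $\rho$ for which a $\rho$-competitive structure exists is $\Theta(\log n/\log\log n)$. Every weakly $\rho$-competitive structure has $\rho=\Omega(\sqrt{\log N/\log\log N})$.
\end{corollary}
\begin{proof}
The last two proofs use the work only to bound $\phi_1$. So the work can be replaced by one plus the number of transfers for $B=M=1$.

For the first claim we may assume $1\le\rho\le\log n$. Apply Theorem~\ref{thm:tradeoff} with $u=3\rho\log n$ and $B=n$. It gives $\rho=\Omega(\log n/\log(2+3\rho))$, and hence $\rho=\Omega(\log n/\log\log n)$. Conversely, Lemma~\ref{lem:btree} with $f=\lceil\log n\rceil$ achieves this ratio for every $B$.

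For the second claim we may assume $1\le\rho\le\sqrt{\log N}$. Apply Theorem~\ref{thm:total} with $C=2$ and $\log b=\lceil(2\rho/\gamma)\log\log N\rceil$. With block size $b$ there are at most $\rho+(\gamma/2)\log N/\log\log N$ amortized transfers, so (i) fails. Then (ii) with $B=\lfloor N^{1/26}\rfloor$ gives $\rho=\Omega(\log N/(\rho\log\log N))$.
\end{proof}

\para{Other data types.} The proof uses only two facts about the operations. The updates of a round are determined by its number and its permutation, and a search reveals the row given by Lemma~\ref{lem:answer}. So the results also hold for ordered maps with lookup by key, and for sequences with access by position. They remain true if all updates of a round are submitted as one batch. Theorem~\ref{thm:total} even holds for a single sequence of length at most $N$ under cut-and-paste: lay the $L$ sets end to end, and a round becomes $O(L)$ moves.

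\section{The Proof of the Main Theorem}
\label{sec:proof}

Fix the round $\tau$ and the position of the search within it. Fix also the random bits of the data structure and the arguments of all earlier searches. We will average over all these choices. What remains random is $X_0,\dots,X_k$ and the arguments $(a,c)$ of our search, and these are independent. Player $j$ holds $X_j$.

We first define a message for each player and show that the messages make the players self-sufficient. We then show that the messages are short, and finally turn the search into a protocol.

\para{The messages.} Let $P_j$ be the set of cells and $Q_j$ the set of $b$-blocks probed in epoch $j$. Write $Q_{<j}=Q_0\cup\dots\cup Q_{j-1}$, and let $K=\lceil kuw\rceil$. Assign to every $b$-block $z$ an independent uniform number $h(z)\in[0,1)$. The function $h$ is public and is used only in the analysis. We fix it too, and average over it in Lemma~\ref{lem:length}. The message $\mu_j$ has two parts.
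\begin{itemize}
\item The \emph{filter} of epoch $j$ is the number $q=|Q_j|$ together with the set $\{\lfloor qKh(z)\rfloor:z\in Q_j\}$. A cell in block $z$ \emph{passes} the filter if $\lfloor qKh(z)\rfloor$ is in this set. Every cell of $P_j$ passes.
\item The \emph{list} of epoch $j$ consists of the cells of $P_j$ that pass the filter of some newer epoch $i<j$. Each is given with its contents at the end of epoch $j$.
\end{itemize}
A filter specifies at most $q$ elements of $[qK]$, and there are at most $(eK)^q$ ways to do so. Hence $\mu_j$ has a prefix-free encoding of length
\begin{equation}
\label{eq:length}
|\mu_j|=O\big(1+|Q_j|\log K+w\cdot(\text{number of listed cells})\big).
\end{equation}
Let $\Pi=(\mu_0,\dots,\mu_k)$. It is a function of $X_0,\dots,X_k$.

\begin{lemma}
\label{lem:product}
Conditioned on any value $\pi$ of $\Pi$, the inputs $X_0,\dots,X_k$ are independent. From $\pi$ and $X_j$ one can compute all probes of epoch $j$, with the values read and written.
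\end{lemma}
\begin{proof}
Given $\pi$, define the \emph{local run} of epoch $j$ on input $X_j$ as follows. Take the initial memory, write into it the lists that $\pi$ gives for epochs $k,k-1,\dots,j+1$, in this order, and execute the operations of epoch $j$. Let $\Omega_j$ be the set of inputs for which the local run terminates and produces the filter and the list that $\pi$ gives for epoch $j$. Here the list is computed using the filters in $\pi$. We show that $\Pi=\pi$ if and only if $X_j\in\Omega_j$ for all $j$, and that in this case the local runs are the true runs. Both claims of the lemma follow.

Suppose $\Pi=\pi$, and consider a cell that passes filter $j$. Every older epoch that probed it has listed it. So the cell has the same contents at the start of the local run as at the start of the true run. The true run probes only such cells. Hence the two runs coincide, and $X_j\in\Omega_j$.

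Conversely, suppose $X_j\in\Omega_j$ for all $j$. We use downward induction on $j$, so assume that the local and true runs of all older epochs coincide. Consider a cell that passes the filter that $\pi$ gives for epoch $j$. Every older epoch that probed it lists it in $\pi$, with its true contents. So the two starting memories again agree on this cell. The local run probes only such cells, and therefore equals the true run. This completes the induction. The true filters are then those of $\pi$, and hence so are the true lists.
\end{proof}

\begin{lemma}
\label{lem:info}
$I(X_j;\Pi)\le\E|\mu_j|$ for every $j$.
\end{lemma}
\begin{proof}
Let $X_{-j}$ denote the inputs of the other players. We claim that $X_{-j}$ and $\mu_j$ determine $\Pi$. The older epochs can be run from their inputs. Write the list of epoch $j$ into the resulting memory. It now agrees with the true memory at the end of epoch $j$ on every cell that passes a newer filter, and the newer epochs probe only such cells. So the newer epochs can be run as well. This yields all filters, and then all lists other than the one in $\mu_j$, which proves the claim. As $X_j$ and $X_{-j}$ are independent,
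\[
I(X_j;\Pi)\le I(X_j;\Pi\mid X_{-j})\le H(\Pi\mid X_{-j})\le H(\mu_j)\le\E|\mu_j| . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:length}
Let the expectation also range over a uniformly random search, the earlier searches, the random bits and $h$. Then
\[
\sum_{j=1}^k\frac{\E|\mu_j|}{\beta^jL}=O\left(kv\log K+\frac{bvw}{\beta}+k\right).
\]
\end{lemma}
\begin{proof}
Epoch $j$ lies among the $\beta^j$ rounds that agree with $\tau$ above digit $j$. Each round is one of these with probability $\beta^j/m$. Therefore
\[
\E|Q_j|\le\beta^jLv\qquad\text{and}\qquad\E|P_j|\le\beta^jLu .
\]
So the first two terms of (\ref{eq:length}) contribute $O(kv\log K)$ to the sum.

A listed cell of epoch $j$ is of one of two kinds. In the first kind its block is not in $Q_{<j}$. The execution is independent of $h$, so such a cell passes any one newer filter with probability at most $1/K$. The expected number of these cells is at most $(k/K)\beta^jLu\le\beta^jL/w$. They contribute $O(k)$ to the sum.

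In the second kind the block is in $Q_j\cap Q_{<j}$, and there are at most $b\,|Q_j\cap Q_{<j}|$ such cells. To count these blocks, fix the whole execution and let $\tau$ vary. For $z\in Q_j\cap Q_{<j}$, let $\tau'$ be the first round after epoch $j$ that probes $z$. Charge $\beta^{-j}$ to the pair $(z,\tau')$.

The round $\tau'$ belongs to a newer epoch, so it agrees with $\tau$ in digit $j$ and above. The previous round that probes $z$ is in epoch $j$. So $j$ is the highest digit in which that round differs from $\tau'$, and is thus determined by $(z,\tau')$. It follows that at most $\beta^{j-1}$ values of $\tau$ charge this pair, and its total charge is at most $1/\beta$.

The expected number of pairs $(z,\tau')$ in which round $\tau'$ probes block $z$ is at most $mLv$. Dividing by the $m$ choices of $\tau$ gives
\[
\sum_{j=1}^k\frac{\E|Q_j\cap Q_{<j}|}{\beta^j}\le\frac{Lv}{\beta}.
\]
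Hence the cells of the second kind contribute $O(bvw/\beta)$.
\end{proof}

We need two more lemmas, both proved in the Appendix. The first says that permutations of nearly full entropy have to be applied one at a time.

\begin{lemma}
\label{lem:chase}
Let $L$ be sufficiently large, $r\le\log L+1$ and $D\le L^{1/5}$. Suppose $r$ players hold independent inputs. The input of player $j$ determines a permutation $F_j$ of $[L]$ with $H(F_j)=\log L!-\delta_jL\log L$. A uniform $a\in[L]$, independent of the inputs, is public. In each step all players simultaneously broadcast $D$ bits, which depend on their own input, on $a$, and on earlier broadcasts. Suppose the protocol stops after $T$ steps, where $a$ and the broadcasts determine both when it stops and the value $F_r\circ\dots\circ F_1(a)$. Then for every set $G$ of players,
\[
\E T\ \ge\ \sum_{j\in G}\left(1-2\delta_j-\frac{6}{\log L}\right)-1 .
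\]
\end{lemma}

The second is the standard comparison of an arbitrary cache with a least-recently-used (LRU) cache~\cite{ST}.

\begin{lemma}
\label{lem:lru}
Consider any sequence of probes and any initial cache contents. If some cache of $s$ blocks makes $t$ transfers, then an LRU cache of $2s$ blocks makes at most $2t+2s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make $\Pi$, $a$ and $c$ public. By Lemma~\ref{lem:product}, the players can \emph{reveal} any publicly known set of cells in one step. For each cell, every player announces whether its epoch probed the cell and, if so, the contents at the end of that epoch. The current contents are those announced by the newest such epoch, or the initial contents if there is none.

For part (b), the players simulate the parallel search, revealing $p$ cells per step. Then $T$ is the number of steps of the search.

For part (a), consider an LRU cache of $2M/B$ blocks that is empty before round $0$. In the first step each player announces the $2M/B$ distinct $B$-blocks that its epoch probed most recently. These include all blocks that are in the LRU cache when the search starts. In the second step the players reveal all announced blocks. They then simulate the search publicly, and spend one more step whenever it probes a block that has not been revealed. Each such step is a transfer for the LRU cache. So $T$ exceeds the number of LRU transfers of the search by at most $2$.

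In both cases a broadcast has $O(kL^{1/6})\le L^{1/5}$ bits. By Lemma~\ref{lem:answer}, the protocol determines $F_k^c\circ\dots\circ F_0^c(a)$. Condition on $\Pi$ and $c$. The inputs are then independent, and $a$ is uniform and independent of them, so Lemma~\ref{lem:chase} applies with $r=k+1$. Let $G$ be the set of $j\ge1$ such that $c\in J_{\tau'}$ for some round $\tau'$ of epoch $j$.

Now average over $\Pi$ and $c$, using Lemma~\ref{lem:uniform}. For each round $\tau'$ of epoch $j$, the event $c\in J_{\tau'}$ has probability $\beta^{-j}$, and these events are disjoint. On this event player $j$'s permutation is $F_{j,\tau'}$. That permutation is uniform, so the average of $\delta_j$ over $\Pi$ is $I(F_{j,\tau'};\Pi)/(L\log L)$. The $F_{j,\tau'}$ are independent functions of $X_j$, so Lemma~\ref{lem:info} gives
\[
\sum_{\tau'\text{ in epoch }j}I(F_{j,\tau'};\Pi)\le I(X_j;\Pi)\le\E|\mu_j| .
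\]
Epoch $j$ has $\tau_j\beta^{j-1}$ rounds, and we obtain
\[
\E T\ \ge\ \left(1-\frac6{\log L}\right)\sum_{j=1}^k\frac{\tau_j}{\beta}\ -\ \frac{2}{\log L}\sum_{j=1}^k\frac{\E|\mu_j|}{\beta^jL}\ -\ 1 .
\]

Finally, average over everything that was fixed. The mean of $\tau_j/\beta$ is $(\beta-1)/(2\beta)\ge1/4$, so the first term is at least $3k/16$ when $\log L\ge24$. By Lemma~\ref{lem:length} and conditions (\ref{eq:c1}) and (\ref{eq:c2}), the second term is $O(\varepsilon k)$. It is at most $k/16$ for a suitable absolute constant $\varepsilon$. Hence $\E T\ge k/8-1$, which is part (b).

For part (a), the LRU cache makes at least $k/8-3$ transfers per search on average. Apply Lemma~\ref{lem:lru} to the $L$ consecutive searches of each round. Since $2M/B\le L$, any cache of $M$ cells makes at least $(k/8-4)/2=k/16-2$ transfers per search on average.
\end{proof}

\section{Conclusions}

An ordered set with \join{} and \splt{} can have logarithmic work, or searches with $o(\log n)$ cache misses or parallel steps, but not both. The cache misses of join-based binary trees therefore cannot be removed asymptotically by a better layout, and the extra work of B-trees is inherent. Insertion and deletion alone force no such choice. The difference is that \join{} can attach any part of one set to any other set, so that data written at different times cannot be arranged in advance to lie together.

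Two gaps remain, and both come from condition (\ref{eq:c1}). It requires the filters to be shorter than the permutations they accompany. This is why Corollary~\ref{cor:optimal} uses $n^{O(\log\log n)}$ keys, and we do not know whether polynomially many suffice. It is also why the bound for weakly competitive structures has a square root. We expect that the right factor there is $\Theta(\log N/\log\log N)$ as well.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:chase}}

Let $Z_t$ consist of $a$ and the broadcasts of the first $t$ steps. After the protocol stops, the players broadcast zeros. Conditioned on $Z_t$, each player's input is subject to a constraint that involves no other input. So the inputs remain independent. Let
\[
s_j=F_{j-1}\circ\dots\circ F_1(a)
\]
be the point at which $F_j$ is evaluated.

For $s\in[L]$, write $F_j({<}s)$ for the values of $F_j$ at the points below $s$, and define the conditional distribution
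\[
\lambda_{j,t,s}(y)=\Pr\big[F_j(s)=y\ \big|\ Z_t,\ F_j({<}s)\big].
\]
For player $j$, call the point $s$
\begin{itemize}
\item \emph{hidden} if $\lambda_{j,0,s}(F_j(s))\le L^{-1/2}$, and
\item \emph{exposed at time $t$} if $\lambda_{j,t,s}(F_j(s))>L^{-1/4}$.
\end{itemize}
Let $E_{j,t}$ be the set of points that are both hidden and exposed at time $t$. When we speak of $s_j$, these terms refer to player $j$. We establish four facts.

\para{Fact 1.} \emph{The point $s_j$ is hidden with probability at least $1-2\delta_j-6/\log L$.}

Whether a fixed point $s$ is hidden depends only on $F_j$. Let $\eta_s$ be the probability that it is not. Given $F_j({<}s)$, fewer than $\sqrt L$ values have probability above $L^{-1/2}$. Therefore
\[
H\big(F_j(s)\mid F_j({<}s)\big)\le1+\eta_s\cdot\tfrac12\log L+(1-\eta_s)\log L .
\]
Let $\eta$ be the average of the $\eta_s$. Summing over $s$ gives $H(F_j)\le L+(1-\eta/2)L\log L$. Since $\log L!\ge L\log L-2L$, we get $\eta\le2\delta_j+6/\log L$. Given all inputs, $s_j$ is a bijective image of $a$ and hence uniform. So it fails to be hidden with probability exactly $\eta$.

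\para{Fact 2.} \emph{$\E|E_{j,t}|\le rtD$.}

For distributions $P$ and $Q$, the Kullback--Leibler divergence in nats is
\[
\mathrm{KL}(P\,\|\,Q)=\sum_y\Big(P(y)\ln\frac{P(y)}{Q(y)}-P(y)+Q(y)\Big).
\]
Every term is nonnegative. A term with $P(y)\ge L^{1/4}Q(y)$ is at least $P(y)$ when $L\ge e^8$. Taking $P=\lambda_{j,t,s}$ and $Q=\lambda_{j,0,s}$ gives
\[
\Pr[s\in E_{j,t}]\le\E\,\mathrm{KL}(\lambda_{j,t,s}\,\|\,\lambda_{j,0,s})\le I\big(F_j(s);Z_t\mid F_j({<}s)\big).
\]
By the chain rule, the right side sums over $s$ to $I(F_j;Z_t)$. This is at most $rtD$, because $a$ is independent of $F_j$ and the broadcasts have $rtD$ bits.

\para{Fact 3.} \emph{Let $i<j$. The probability that $s_i$ is not exposed at time $t$ while $s_j\in E_{j,t+1}$ is at most $L^{-1/4}\,\E|E_{j,t+1}|$.}

The distribution of player $j$'s input given $Z_{t+1}$ depends only on $Z_t$ and on player $j$'s own broadcast in step $t+1$. So $E_{j,t+1}$ is determined by $Z_t$ and the input of player $j$.

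Condition on $Z_t$ and on the inputs of all players other than $i$. This fixes the point $s_i$, the set $E_{j,t+1}$, and the bijection $F_{j-1}\circ\dots\circ F_{i+1}$, which maps $F_i(s_i)$ to $s_j$. Condition further on $F_i({<}s_i)$. The inputs are independent given $Z_t$, so $F_i(s_i)$ now has distribution $\lambda_{i,t,s_i}$. The event in question requires $F_i(s_i)$ to be one of $|E_{j,t+1}|$ specified values, and to be a value of probability at most $L^{-1/4}$. This proves the bound.

\para{Fact 4.} \emph{With probability $1$, every $s_i$ is exposed at time $T$.}

Fix $t$ and a value of $Z_t$ for which $T=t$, and condition as in Fact 3. The output is known, and so is the bijection $F_r\circ\dots\circ F_{i+1}$. Hence $F_i(s_i)$ is determined, and its conditional probability is $1$.

\medskip
We now combine the facts. Call the execution \emph{bad} if the event of Fact 3 occurs for some $i<j$ and some $0\le t<r$. By Facts 2 and 3, this has probability at most $r^3\cdot r^2D\cdot L^{-1/4}$.

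Let $R\le r$ be the number of players $j$ for which $s_j$ is hidden. For each of them let $t_j$ be the first time at which $s_j$ is exposed. A hidden point is not exposed at time $0$, so $1\le t_j\le T$ by Fact 4.

Suppose the execution is not bad and $T\le r$, and let $i<j$ be two of these players. If $t_i\ge t_j$, then $s_i$ is not exposed at time $t_j-1$ while $s_j\in E_{j,t_j}$, which would make the execution bad. So the times $t_j$ are distinct, and $T\ge R$. If $T>r$, then $T\ge R$ holds trivially. Therefore, for large $L$,
\[
\E T\ \ge\ \E R-r^6DL^{-1/4}\ \ge\ \E R-1 .
\]
Fact 1, summed over the players in $G$, completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:lru}}

Cut the sequence greedily into maximal phases, each probing at most $2s$ distinct blocks. The LRU cache does not evict a block during the phase in which it was probed, so it makes at most $2s$ transfers per phase. Every phase but the last probes exactly $2s$ distinct blocks, and so causes at least $s$ transfers in any cache of $s$ blocks. \qed

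\end{document}
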